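\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{criterion}{Criterion}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\def\Exp{\operatorname{Exp}}
\def\Eu{\operatorname{Eu}}
\def\ev{\operatorname{ev}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathsf{N}}
\def\J{\mathcal{J}}
\def\L{\mathcal{L}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\t{\mathbf{t}}
\def\f{\mathbf{f}}
\def\bA{\mathbb{A}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bG{\mathbb{G}}
\def\bJ{\mathbb{J}}
\def\bU{\mathbb{U}}
\def\bV{\mathbb{V}}
\def\bW{\mathbb{W}}
\def\hot{\mathbin{\widehat{\otimes}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Explicit reconstruction in quantum K-theory\\ for flag varieties of all Lie types}
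\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We parametrize explicitly all values of the big $\J$-function of genus-zero permutation-invariant quantum K-theory for every flag variety $G/P$. The starting point is one $q$-hypergeometric series, invariant under the Weyl group of the Levi subgroup. Its orbit under invariant pseudo-finite-difference operators covers the whole cone, both equivariantly and non-equivariantly. This extends a theorem of Xiaohan Yan from type $A$ to all types, including the exceptional and the non-simply-laced ones. We use no presentation of $G/P$ as a quotient of a vector space. Instead, the series is obtained by dividing the $J$-function of $G/B$ by that of $P/B$ in an algebra of difference operators. As applications, we recover Yan's parametrization and describe the cones twisted by arbitrary homogeneous bundles.
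\end{abstract}

\section{Introduction}

Quantum K-theory, founded by Givental \cite{G0} and Lee \cite{Lee}, studies holomorphic Euler characteristics on moduli spaces of stable maps. In genus zero, the permutation-invariant invariants of a target $X$ are collected in the \textbf{big $\J$-function} $\t\mapsto\J^X(\t)$, whose values form a cone $\L^X$. The single point $\J^X(0)$ is the small $J$-function, and it records only the one-point invariants.

Much is known about this point for flag varieties. For $G/B$, it was related to the difference Toda system by Givental and Lee \cite{GL} in type $A$, and by Braverman and Finkelberg \cite{BF} in simply-laced types. See \cite{Kato,Toda} for the approach through semi-infinite flag manifolds. For partial flag varieties of type $A$, see Taipale \cite{Ta} and Wen \cite{Wen}.

Passing from one point to the whole cone is a separate problem. Givental \cite{G8} solved it when $K(X)$ is generated by line bundles, which is true for $G/B$ but false for most $G/P$. Givental and Yan \cite{GY} then treated grassmannians, and Yan \cite{Yan} treated all partial flag varieties of type $A$. Both papers write $X$ as a GIT quotient of a vector space and use the associated toric variety, following the abelian/non-abelian correspondence of \cite{BCK}. The other classical flag varieties are zero loci in those of type $A$, but this gives access only to inputs restricted from the ambient space. In cohomology, related recent works are \cite{CK} on flag bundles of type $A$ and \cite{Mi} on GKM manifolds.

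\begin{question}
Can the whole cone $\L^X$ be written down explicitly for every $X=G/P$?
\end{question}

We show that it can, by a formula which depends only on the Cartan matrix and the subset of simple roots defining $P$.

\subsection{Main theorems}

Let $G$ be a simply connected complex semisimple group with maximal torus $T$, Borel subgroup $B$ and simple roots $\alpha_i$ $(i\in S)$. For $I\subset S$, let $\Phi_I$ be the set of positive roots in the span of $\{\alpha_i\}_{i\in I}$, and let $W_I$ be its Weyl group. We fix $I$, let $P\supset B$ be the parabolic subgroup whose Levi factor has positive roots $\Phi_I$, and put
\[
X=G/P,\qquad \Phi_X=\Phi_S\setminus\Phi_I .
\]
Let $\N$ be the coroot lattice and $\D=\bigoplus_i\Z_{\ge0}\alpha_i^\vee$. For $\beta=\sum\beta_i\alpha_i^\vee$, write $|\beta|=\sum\beta_i$ and $\bar\beta=(\beta_i)_{i\notin I}$. We regard $\bar\beta$ as a class in $H_2(X)$, with Novikov monomial $Q^{\bar\beta}=\prod_{i\notin I}Q_i^{\beta_i}$.

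Let $z$ be a variable point of $T$. The characters $z^\lambda$ serve as K-theoretic Chern roots of homogeneous bundles on $X$. We write $z_i=z^{\alpha_i}$ and $R_I=\Q[z^\lambda]^{W_I}$. The point $zq^\beta$ is defined by $(zq^\beta)^\lambda=q^{\pr\lambda\beta}z^\lambda$. For any $k\in\Z$, we put $(x;q)_k=(x;q)_\infty/(xq^k;q)_\infty$, where $(x;q)_\infty=\prod_{l\ge0}(1-xq^l)$.

Choose positive integers $e_i$ such that $(\alpha_i^\vee,\xi)=\pr{\alpha_i}\xi/e_i$ defines a symmetric form on $\N\otimes\mathbb R$. For $\beta\in\D$, let
\begin{equation}\label{ferm}
J_\beta(z;q)=\sum_{l}q^{b(l)}\prod_{i,n}\frac{z_i^{\,n\,l_{i,n}}}{(q;q)_{l_{i,n}}},\qquad
b(l)=\frac12\sum_{i,n,i',n'}(\alpha_i^\vee,\alpha_{i'}^\vee)\min(e_in,e_{i'}n')\,l_{i,n}l_{i',n'} .
\end{equation}
The sum is over all integers $l_{i,n}\ge0$ $(i\in S,\ n\ge0)$ with $\sum_nl_{i,n}=\beta_i$. We will see that it is the expansion of a rational function. For $\nu\in\D$, define the finite sum
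\begin{equation}\label{jnu}
j_\nu(z)=\prod_{\alpha\in\Phi_I}(qz^\alpha;q)_{\pr\alpha\nu}
\sum_{\substack{\gamma,\ \nu-\gamma\in\D\\ \bar\gamma=0}}q^{-|\gamma|}\,J_{\nu-\gamma}(z;q)\,J_\gamma(zq^\nu;q^{-1}),
\end{equation}
and put $j_\nu=0$ for $\nu\notin\D$. The series
\[
\widetilde J=(1-q)\sum_\nu j_\nu(z)\,u^\nu
\]
in auxiliary variables $(u_i)_{i\in S}$ replaces the twisted $J$-function of the toric variety used in \cite{Yan}.

Let $\Lambda$ be a ground ring with Adams operations $\Psi^k$ and ideal of small elements $\Lambda_+$ (see Section \ref{sJ}). Put $\Exp(h)=\exp\sum_{k>0}\Psi^k(h)/k$, where $\Psi^kq=q^k$ and $\Psi^kz^\lambda=z^{k\lambda}$. We denote by $\mathcal P^{W_I}$ the group of pseudo-finite-difference operators
\[
\Exp\frac{\varphi(zq^{u\partial_u};q)}{1-q},\qquad \varphi(z;q)\in(R(T)\otimes R_I)[q^{\pm1}]\hot\Lambda_+ ,
\]
where $R(T)$ is the ring of equivariant parameters. Applying such an operator to $\widetilde J$ and setting $u^\nu=Q^{\bar\nu}$ gives
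\begin{equation}\label{family}
\F_\varphi=(1-q)\sum_{\nu\in\D}Q^{\bar\nu}\,j_\nu(z)\,\Exp\frac{\varphi(zq^\nu;q)}{1-q}.
\end{equation}

\begin{theorem}\label{main}
For every $X=G/P$, the $\mathcal P^{W_I}$-orbit of $\widetilde J$ specializes onto the entire cone $\L^X$. More precisely:
\begin{itemize}
\item[(a)] We have $j_{w\nu}(wz)=j_\nu(z)$ for $w\in W_I$, and $j_\nu=0$ unless $\nu$ is a sum of coroots $\alpha^\vee$ with $\alpha\in\Phi_X$. In particular, only finitely many $\nu$ contribute to each power of $Q$ in \eqref{family}.
\item[(b)] Every $\F_\varphi$ is a point of $\L^X$, and $\F_0=\J^X(0)$.
\item[(c)] For every input $\t$ there is a $\varphi$ with $\J^X(\t)=\F_\varphi$.
\end{itemize}
This holds in the non-localized $T$-equivariant theory and in the non-equivariant theory.
\end{theorem}

As in \cite{G8,Yan}, the parameter $\varphi$ differs from the input $\t$ by a formal change of variables. It is computed by the iteration \eqref{iter}. Theorem \ref{chain} below extends Theorem \ref{main} to chains of parabolic subgroups, and its type $A$ case gives exactly the family of \cite[Theorem 1]{Yan}.

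\begin{remark}
The individual $j_\nu$ are not classes on $X$. For the quadric threefold (type $B_2$, $\alpha_1$ long, $I=\{2\}$), the terms of degree one are
\[
j_{\alpha_1^\vee}=\frac1{(1-q)(1-qz_1)(1-z_2)},\qquad
j_{\alpha_1^\vee+\alpha_2^\vee}=\frac1{(1-q)(1-qz_1z_2^2)(1-z_2^{-1})}.
\]
The small $J$-function sees only their sum. The reconstruction needs the separate terms, and part (b) asserts in particular that poles such as $z_2=1$ cancel in \eqref{family} for every $\varphi$.
\end{remark}

The theorem also determines the twisted cones. Let $V=\sum_kz^{\lambda_k}\in R_I$ be the character of a representation of $P$, viewed as a bundle on $X$. Let $\mu\in\Lambda_+$ satisfy $\Psi^k\mu=\mu^k$.

\begin{corollary}\label{lef}
The cone of the theory twisted by $(\Eu,\mu^{-1}V^\vee)$ consists exactly of the series
\[
(1-q)\sum_{\nu\in\D}Q^{\bar\nu}\,j_\nu(z)\prod_k(q\mu z^{\lambda_k};q)_{\pr{\lambda_k}\nu}\cdot\Exp\frac{\varphi(zq^\nu;q)}{1-q}.
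\]
\end{corollary}

\subsection{Fixed point localization}

Like \cite{GY,Yan}, we rely on Givental's characterization of $\L^X$ by fixed point localization \cite{G2}, which goes back to Brown \cite{Br}. It consists of a condition at roots of unity and a recursion at the other poles. The idea of acting by Weyl-invariant operators on a series with additional Novikov variables is also taken from \cite{GY,Yan}.

The new step is the construction of that series. We regard the $J$-functions of $G/B$ and $P/B$ as difference operators in $z$ and divide the first by the second. This is analogous to the Mellin--Barnes induction for Toda eigenfunctions of $GL_N$ \cite{KL}. The quotient inherits the recursion for the roots in $\Phi_X$. For the roots in $\Phi_I$, the numerator and the denominator satisfy the same recursion, and this makes the unwanted poles cancel.

For the condition at roots of unity, we write the $J$-function of $G/B$ as an ordered product of $q$-exponentials, which is equivalent to \eqref{ferm}. We do not claim \eqref{ferm} as new. In simply-laced types it follows from \cite{BF,FFJMM}, and in general it has the form of the twisted monopole formula \cite{CFHM,NW}. We include a direct proof for all types. It uses rigidity and variation of slope, in the spirit of Okounkov and Smirnov \cite{Ok,OS}.

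\subsection{Structure}

Section \ref{prelim} states the localization criterion and translates it into the language of difference operators. Section \ref{borel} treats $G/B$. Section \ref{nonab} proves parts (a) and (b) of Theorem \ref{main}. Section \ref{recon} proves part (c) and compares the result with type $A$. Section \ref{twist} proves Corollary \ref{lef}.

\section{Preliminaries}\label{prelim}

\subsection{K-rings and fixed points}

All K-rings have rational coefficients. We write $a^\lambda\in R(T)$ for the equivariant parameters. An element of $R_I$ defines a class in $K_T(X)$, whose restriction to the fixed point $wP$ is given by the substitution $z^\lambda=a^{w\lambda}$. At the base point $o=eP$ we identify $z$ with $a$. The maps
\[
R(T)\otimes R_I\longrightarrow K_T(X)\longrightarrow K(X)
\]
are surjective \cite{KK}, and $T^*X=\sum_{\alpha\in\Phi_X}z^\alpha$.

The invariant curves through $wP$ are indexed by $\alpha\in\Phi_X$. The curve with index $\alpha$ ends at $ws_\alpha P$, has degree $\overline{\alpha^\vee}$, and has cotangent character $a^{w\alpha}$ at $wP$. It lifts isomorphically to a curve in $G/B$ on which the line bundle $z^\lambda$ has degree $-\pr\lambda{\alpha^\vee}$.

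\subsection{$\J$-functions}\label{sJ}

The ground ring is a complete graded algebra $\Lambda=\prod_{n\ge0}\Lambda_n$, with $\Lambda_0=\Q$ and $\dim\Lambda_n<\infty$. It carries Adams operations with $\Psi^k\Lambda_n\subset\Lambda_{kn}$, and contains $Q_i\in\Lambda_1$ with $\Psi^kQ_i=Q_i^k$. We put $\Lambda_+=\prod_{n>0}\Lambda_n$ and $U\hot\Lambda=\prod_nU\otimes\Lambda_n$. Completed free $\lambda$-algebras over the Novikov ring are allowed. For $\t\in K_T(X)[q^{\pm1}]\hot\Lambda_+$,
\[
\J^X(\t)=1-q+\t(q)+\sum_{d,n,k}Q^d\phi^k\Big\langle\frac{\phi_k}{1-qL_0},\t(L_1),\dots,\t(L_n)\Big\rangle^{\mathfrak S_n}_{0,n+1,d}.
\]
Here $\{\phi_k\}$ and $\{\phi^k\}$ are dual bases, the $L_i$ are the cotangent lines, and the correlator is the $\mathfrak S_n$-invariant part of the Euler characteristic over the space $X_{0,n+1,d}$ of stable maps.

Each coefficient of $\J^X(\t)$ is a rational function of $q$. A rational function $\f$ is uniquely the sum of a Laurent polynomial $[\f]_+$ and a function that is finite at $0$ and vanishes at $\infty$. One has $[\J^X(\t)]_+=1-q+\t$.

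We call $\f$ \textbf{integral} if each of its coefficients is an element of $K_T(X)[q^{\pm1}]$ divided by a product of polynomials $1-q^m$ and $\prod_{\alpha\in\Phi_X}(1-q^mz^\alpha)$, with $m>0$. The constant and leading coefficients of these polynomials are units. Hence, for integral $\f$, both $[\f]_+$ and the expansion of $\f$ at $q=0$ have coefficients in $K_T(X)$.

\subsection{Recursive characterization}

We use the following theorem of Givental \cite{G2}; see also \cite[Sections 2 and 3]{GY} and \cite[Criterion 1]{Yan}. It applies because $X$ has finitely many fixed points and invariant curves. In Condition (i) we have inserted Givental's formula for the cone of a point.

\begin{criterion}\label{crit}
The cone $\L^X$ consists of those $\f\equiv1-q\pmod{\Lambda_+}$ for which $[\f]_+$ has coefficients in $K_T(X)$ and the restriction $\f_p$ to each fixed point $p$ satisfies the following conditions.
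\begin{itemize}
\item[(i)] $\f_p=(1-q)\Exp\frac{g}{1-q}$, where $g\in(\operatorname{Frac}R(T))(q)\hot\Lambda_+$ is regular at all roots of unity.
\item[(ii)] Apart from $0$, $\infty$ and roots of unity, $\f_p$ has at most simple poles at the zeros of $1-q^m\chi$. Here $m>0$, and $\chi$ is the cotangent character at $p$ of an invariant curve $pp'$, of degree $d$, say. At these zeros,
\[
(1-q^m\chi)\,\f_p=Q^{md}\,\frac{\Eu(T_pX)}{\Eu(T_\phi X_{0,2,md})}\,\f_{p'},
\]
where $\phi$ is the $m$-fold cover of $pp'$ ramified over $p$ and $p'$, and $\Eu(U)=\sum_k(-1)^k\bigwedge^kU^\vee$.
\end{itemize}
\end{criterion}

When studying poles in $z$, we embed $\Q(q)$ in $\mathbb C$ by taking $q$ transcendental with $|q|<1$. For $\alpha\in\Phi_S$, $m\in\Z$ and $\Sigma\subset\Phi_S$, put
\[
H_{\alpha,m}=\{z\in T: q^mz^\alpha=1\},\qquad \Delta_\Sigma(z)=\prod_{\delta\in\Sigma}(qz^\delta;q)_\infty .
\]
We abbreviate $\Delta_{\Phi_I}$ and $\Delta_{\Phi_X}$ to $\Delta_I$ and $\Delta_X$, so that $\Delta_S=\Delta_I\Delta_X$. Note that
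\[
zq^{m\alpha^\vee}=s_\alpha z\qquad\text{for } z\in H_{\alpha,m}.
\]
Let $\mathcal C$ be the ring obtained from $\Q[q^{\pm1},z^\lambda]$ by inverting all $1-q^m$ $(m>0)$ and all $1-q^mz^\alpha$. Statements about a divisor refer to its generic points.

A family $(F_\beta)_{\beta\in\N}$ in $\mathcal C$ satisfies the \textbf{$\Sigma$-recursion} if, for each $\alpha\in\Sigma$, all $\Delta_\Sigma F_\beta$ are regular along all $H_{\alpha,m}$ and
\begin{equation}\label{rec}
(\Delta_\Sigma F_\beta)(z)=(\Delta_\Sigma F_{\beta-m\alpha^\vee})(zq^{m\alpha^\vee})\qquad(z\in H_{\alpha,m},\ m>0).
\end{equation}
Equivalently, $F_\beta$ is regular along $H_{\alpha,m}$ for $m\le0$, while for $m>0$ it has at most a simple pole there, and on $H_{\alpha,m}$
\begin{equation}\label{rec2}
(1-q^mz^\alpha)F_\beta(z)=C_{\alpha,m}^\Sigma(z)\,F_{\beta-m\alpha^\vee}(zq^{m\alpha^\vee}),\qquad
C^\Sigma_{\alpha,m}=\frac{1-q^mz^\alpha}{\prod_{\delta\in\Sigma}(qz^\delta;q)_{m\pr\delta{\alpha^\vee}}}.
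\end{equation}
An $s_\alpha$-stable subset $\Sigma'\subset\Sigma$ contributes $\Delta_{\Sigma'}(s_\alpha z)/\Delta_{\Sigma'}(z)=1$ to $C^\Sigma_{\alpha,m}$. In particular, $C^{\Phi_S}_{\alpha,m}=C^{\Phi_I}_{\alpha,m}$ for $\alpha\in\Phi_I$.

A \textbf{$\Sigma$-solution} is a family which satisfies the $\Sigma$-recursion and has no other poles in $z$. We use the same terms for families indexed by a quotient of $\N$, such as $H_2(X)$.

\begin{lemma}\label{translate}
Let $F=\sum_dQ^dF_d$, where the $F_d\in\mathcal C$ are $W_I$-invariant and regular along all $H_{\alpha,m}$ with $\alpha\in\Phi_I$. Then the restrictions of $F$ to the fixed points satisfy Condition (ii) if and only if $(F_d)$ is a $\Phi_X$-solution. In that case $F$ is integral.
\end{lemma}

\begin{proof}
The condition at $wP$ is the $w$-translate of the condition at $o$. Let $\phi$ cover the curve with index $\alpha$ through $o$. Then $\phi^*TX$ is filtered by line bundles indexed by $\delta\in\Phi_X$, of degrees $k=m\pr\delta{\alpha^\vee}$. When $q^mz^\alpha=1$, the cohomology of such a line bundle has Euler class $(z^\delta;q)_{k+1}=(1-z^\delta)(qz^\delta;q)_k$. Since $T_\phi X_{0,2,md}=H^0(\phi^*TX)-1$, the ratio in Condition (ii) is $C^{\Phi_X}_{\alpha,m}$. This proves the equivalence.

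For a solution, $F_d\prod_{m=1}^M\prod_{\alpha\in\Phi_X}(1-q^mz^\alpha)$ is regular on $T$ if $M$ is large. It is therefore a $W_I$-invariant Laurent polynomial, whose coefficients have only powers of $q$ and factors $1-q^m$ in their denominators.
\end{proof}

Write $\J^X(0)|_o=(1-q)\sum_dQ^dJ^X_d(z)$. For $\xi\in\N\otimes\mathbb R$ and $s>0$, let $s^\xi=\exp(\xi\log s)\in T$.

\begin{lemma}\label{geom}
The family $(J^X_d)$ is a $\Phi_X$-solution. For every $\xi$ and generic $z$, the function $J^X_d(zs^\xi)$ is bounded as $s\to+\infty$. It tends to $0$ if $d\ne0$ and $\pr\alpha\xi>0$ for all $\alpha\in\Phi_X$.
\end{lemma}

\begin{proof}
Let $d\neq0$. The stack $X_{0,1,d}$ is smooth and proper of the expected dimension, and $\ev$ is a locally trivial fibration \cite{FP}. Thus $(1-q)J_d^X=\chi_T(M,(1-qL_0)^{-1})$, where $M=\ev^{-1}(o)$ is smooth. The $q$-expansion of this function has Laurent polynomial coefficients. Together with Criterion \ref{crit}, this shows that $J^X_d\in\mathcal C$, with poles only for roots in $\Phi_X$. Since $\J^X(0)$ is $G$-equivariant, Lemma \ref{translate} gives the first claim.

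Now apply the fixed point formula to $M$, and the Kawasaki--Riemann--Roch formula to each fixed component. The dependence on $z$ is through a product of factors $(1-cz^\chi e^\eta)^{-1}$, with $c\in\mathbb C^\times$, $\chi$ a rational weight and $\eta$ nilpotent. There is one factor for $qL_0$ and one for each Chern root of the conormal bundle. Each factor is bounded along $zs^\xi$, and it tends to $0$ if $\pr\chi\xi>0$.

It remains to find, on each fixed component, a factor with $\chi=\alpha/m$, where $\alpha\in\Phi_X$ and $m>0$. If the marked point lies on an $m$-fold cover of an invariant curve, then $L_0$ has such a weight. Otherwise it lies on a contracted subcurve, which meets such a cover at a node over $o$. This node can be smoothed within $M$, because $TX$ is globally generated. The dual of the smoothing direction has weight $\alpha/m$.
\end{proof}

\subsection{Difference operators}

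An \textbf{operator} is a formal sum $\bF=\sum_{\beta\in\D}F_\beta(z)\tau^\beta$, with the rule $\tau^\beta f(z)=f(zq^\beta)\tau^\beta$. We write $\tau_i=\tau^{\alpha_i^\vee}$, and we put $F_\beta=0$ for $\beta\notin\D$. The coefficients lie in $\mathcal C$, except where factors $\Delta_\Sigma^{\pm1}$ are displayed.

For a fixed $\alpha$, relation \eqref{rec} says that the operators $\Delta_\Sigma\bF$ and $\tau^{m\alpha^\vee}\Delta_\Sigma\bF$ agree on $H_{\alpha,m}$. It is therefore preserved by right multiplication by any operator that is regular along all $H_{\alpha,n}$, $n\in\Z$.

\begin{lemma}\label{divide}
If $\bU$ and $\bF$ are $\Sigma$-solutions and $U_0=1$, then $\bD=\bU^{-1}\bF$ has no poles in $z$.
\end{lemma}

\begin{proof}
Suppose that $\bD'=\sum_{|\beta|<n}D_\beta\tau^\beta$ has no poles. Then $\bF-\bU\bD'$ is a $\Sigma$-solution, whose coefficients are $0$ for $|\beta|<n$ and $D_\beta$ for $|\beta|=n$. By \eqref{rec2}, the latter have no poles.
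\end{proof}

\section{Complete flag varieties}\label{borel}

By Lemma \ref{geom}, $\bJ=\sum_\beta J^{G/B}_\beta\tau^\beta$ is a $\Phi_S$-solution. Put
\[
E(x)=\sum_{k\ge0}\frac{x^k}{(q;q)_k}=\exp\sum_{k>0}\frac{x^k}{k(1-q^k)},\qquad x_{i,n}=(qz_i)^n\tau_i .
\]
Then $x_{i,n}^k=q^{nk^2}z_i^{nk}\tau_i^k$, and $x_{i,n}$ commutes with $x_{i',n'}$ when $e_in=e_{i'}n'$. For real $r\ge0$, let $E_{i,r}=E(x_{i,r/e_i})$ if $r/e_i\in\Z$, and $E_{i,r}=1$ otherwise. Let $\bE_r=\prod_{i\in S}E_{i,r}$.

\begin{proposition}\label{product}
After expansion in the $z_i$, we have $\bJ=\cdots\bE_2\bE_1\bE_0$. Equivalently, $J^{G/B}_\beta=J_\beta$.
\end{proposition}

The equivalence is seen by moving all $\tau_i$ to the right. We prove the first form by removing the factors one at a time.

\subsection{Limits of solutions}

For a nonzero Laurent polynomial, let $\deg_\xi$ be the maximum of $\pr\lambda\xi$ over its exponents $\lambda$. Extend $\deg_\xi$ additively to fractions, and put $\deg_\xi0=-\infty$. Call $\bF$ \textbf{$r$-bounded} if $\deg_\xi F_\beta\le r(\beta,\xi)$ for all $\beta$ and $\xi$. In that case define $\bF^\xi$, which also depends on $r$, by
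\[
F^\xi_\beta(z)=\lim_{s\to+\infty}s^{-r(\beta,\xi)}F_\beta(zs^\xi).
\]
The $r$-bounded operators with constant term $1$ form a group, and $\bF\mapsto\bF^\xi$ is multiplicative. We need two further facts.
\begin{itemize}
\item[(L1)] $\bF^\xi$ is $r$-bounded, and for each $\beta$ we have $F_\beta^{\xi+\eta}=(F^\xi_\beta)^\eta$ for all small $\eta$. Indeed, the face of a Newton polytope that maximizes $\xi+\eta$ is found by maximizing first $\xi$ and then $\eta$.
\item[(L2)] If a coefficient $F_\beta$ of an $r$-bounded operator has no poles, then $F_\beta^\eta=F_\beta$ for all $\eta$. Indeed, its exponents satisfy $\pr\lambda\eta\le r(\beta,\eta)$ for all $\eta$, which forces equality.
\end{itemize}
Put $I(\xi)=\{i\in S:\pr{\alpha_i}\xi=0\}$, and define $\rho$ by $\pr{\alpha_i}\rho=1$ for all $i$.

\begin{lemma}\label{limit}
If $\bF$ is an $r$-bounded $\Phi_S$-solution, then $\bF^\xi$ is a $\Phi_{I(\xi)}$-solution.
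\end{lemma}

\begin{proof}
A denominator $1-q^mz^\alpha$ survives in the limit only if $\pr\alpha\xi=0$. In that case $H_{\alpha,m}$ is stable under $s^\xi$ and $(\alpha^\vee,\xi)=0$, so we may pass to the limit in \eqref{rec2}. If $\alpha\in\Phi_{I(\xi)}$, the coefficient $C^{\Phi_S}_{\alpha,m}=C^{\Phi_{I(\xi)}}_{\alpha,m}$ does not depend on $s$. We must show that otherwise it tends to $0$.

Only the roots $\delta>0$ with $s_\alpha\delta<0$ contribute to it, and they all have $\pr\delta{\alpha^\vee}>0$. They include $\alpha$, and they span the same space as the simple roots occurring in a reduced word for $s_\alpha$. Since $\alpha\notin\Phi_{I(\xi)}$, one of them has $\pr\delta\xi\ne0$. Replacing $\delta$ by $-s_\alpha\delta$ if necessary, we get $\pr\delta\xi>0$. The factor of $C^{\Phi_S}_{\alpha,m}$ indexed by this $\delta$ tends to $0$, and the other factors are bounded.
\end{proof}

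\subsection{Variation of the slope}

In this subsection we fix an integer $h$ and discard all terms with $|\beta|>h$.

\begin{lemma}\label{wall}
Let $\bF$ be an $r$-bounded $\Phi_S$-solution with $\bF^\rho=1$. Then $\bG=\bF\bE_r^{-1}$ is $r'$-bounded for all $r'\ge r$ sufficiently close to $r$.
\end{lemma}

\begin{proof}
The hyperplanes $\pr{\alpha_i}\xi=0$ cut $\N\otimes\mathbb R$ into orthants. Inside an orthant, $\bF^\xi$ has no poles by Lemma \ref{limit}. It is therefore independent of $\xi$ there, by (L1) and (L2).

Suppose that $I(\xi)=\{i\}$. Let $n=\lceil r/e_i\rceil$ and
\[
\bU=\sum_{k\ge0}\frac{q^{nk^2}z_i^{nk}}{(q;q)_k(qz_i;q)_k}\,\tau_i^k .
\]
This is an $\{\alpha_i\}$-solution, since both sides of \eqref{rec} equal $q^{nk(k-m)}(q;q)_\infty/((q;q)_k(q;q)_{k-m})$. It is $r$-bounded, with $\bU^\eta=1$ if $\pr{\alpha_i}\eta>0$ and $\bU^\eta=E_{i,r}$ if $\pr{\alpha_i}\eta<0$. By Lemmas \ref{divide} and \ref{limit}, $\bF^\xi=\bU\bD$, where $\bD$ is $r$-bounded and has no poles. Hence $\bF^{\xi+\eta}=\bU^\eta\bD$ for small $\eta$. Crossing the $i$-th wall to its negative side thus multiplies the limit by $E_{i,r}$. Starting from $\bF^\rho=1$, we find inside every orthant
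\begin{equation}\label{orth}
\bF^\xi=\prod_{i:\ \pr{\alpha_i}\xi<0}E_{i,r},\qquad \bG^\xi=\prod_{i:\ \pr{\alpha_i}\xi>0}E_{i,r}^{-1}.
\end{equation}

Now let $\xi$ be arbitrary, and suppose that $\pr{\alpha_i}\xi<0$. We claim that $G^\xi_\beta=0$ whenever $\beta_i>0$. The operator $\bG$ is an $r$-bounded $\Phi_S$-solution. By Lemma \ref{limit}, the residues of $G^\xi_\beta$ are multiples of lower coefficients with the same $\beta_i$, so they vanish by induction. By (L1) and (L2), $G^\xi_\beta=G_\beta^{\xi'}$ for a nearby $\xi'$ inside an orthant. This is $0$ by \eqref{orth}.

Consequently, for all $\beta$ and $\xi$, either $\deg_\xi G_\beta<r(\beta,\xi)$ or $(\beta,\xi)\ge0$. In both cases the inequality $\deg_\xi G_\beta\le r(\beta,\xi)$ survives a small increase of $r$. Only finitely many $\xi$ need to be tested, since $\deg_\xi G_\beta$ is linear on each of finitely many polyhedral cones.
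\end{proof}

\begin{proof}[Proof of Proposition \ref{product}]
Define $\Phi_S$-solutions $\bF_r$ by $\bF_0=\bJ$ and $\bJ=\bF_r\bE_{\lceil r\rceil-1}\cdots\bE_0$ for $r>0$. Call $r$ good if $\bF_r$ is $r$-bounded and $\bF_r^\rho=1$. Since $(\beta,\rho)>0$ for $\beta\ne0$, the second condition is automatic if $\bF_r$ is also bounded for a smaller slope.

By Lemma \ref{geom}, $0$ is good. By Lemma \ref{wall}, all numbers slightly above a good number are good. If all $r'<r$ are good, then so is $r$, because $\bF_{r'}=\bF_r$ for $r'$ slightly below $r$ and boundedness is a closed condition. Hence every $r\ge0$ is good. Taking $\xi=-\rho$, we see that the $\tau^\beta$-coefficient of $\bF_r$ vanishes to order at least $r(\beta,\rho)$ in the $z_i$. So $\bF_r\to1$ as $r\to\infty$. As $h$ was arbitrary, the proposition follows.
\end{proof}

\section{Non-abelian localization}\label{nonab}

\subsection{Structure of proof}

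Let $\bJ_I=\sum_{\bar\gamma=0}J_\gamma\tau^\gamma$. It is the ordered product of the $E_{i,r}$ with $i\in I$. It is a $\Phi_I$-solution, and its coefficients depend only on the $z_i$ with $i\in I$.

The anti-automorphism $F(z;q)\tau^\beta\mapsto q^{-|\beta|}\tau^\beta F(z;q^{-1})$ sends $x_{i,n}$ to $q^{-1}x_{i,n}$, and hence sends $E(x_{i,n})$ to its inverse. Therefore $\bJ_I^{-1}=\sum_{\bar\gamma=0}q^{-|\gamma|}\tau^\gamma J_\gamma(z;q^{-1})$, and \eqref{jnu} becomes
\begin{equation}\label{quot}
\bA:=\sum_\nu j_\nu\tau^\nu=\Delta_I\,\bJ\,\bJ_I^{-1}\,\Delta_I^{-1}.
\end{equation}
Put $\bW_I=\Delta_I\bJ_I$ and $\bW_S=\Delta_S\bJ$. We will study, more generally, the operators
\begin{equation}\label{general}
\bF=\Delta_X^{-1}\,\bW_S\,\bD\,\bW_I^{-1},\qquad\text{where $\bD$ has no poles in $z$}.
\end{equation}
Their coefficients lie in $\mathcal C$, and $\bA$ is the case $\bD=1$. Each of them satisfies the $\Phi_X$-recursion, because $\bD\bW_I^{-1}$ is regular along all $H_{\alpha,m}$ with $\alpha\in\Phi_X$.

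Section \ref{sweyl} deduces the Weyl symmetry from this recursion. Section \ref{sii} removes the poles for the roots in $\Phi_I$, which gives Condition (ii). Section \ref{si} verifies Condition (i).

\subsection{Weyl symmetry}\label{sweyl}

Fix $\xi_I\in\N$ with $\pr{\alpha_i}{\xi_I}=0$ for $i\in I$ and $\pr{\alpha_i}{\xi_I}>0$ for $i\notin I$.

\begin{lemma}\label{unique}
Let $\N'$ be a quotient of $\N$ through which $\nu\mapsto\bar\nu$ factors. There is at most one family $(F_d)_{d\in\N'}$ with the following properties: it satisfies the $\Phi_X$-recursion; $F_d=0$ unless $\bar d\ge0$; and $F_d(zs^{\xi_I})$ is finite at $s=0$ and equal to $\delta_{d,0}$ at $s=\infty$. For $\N'=\N$, the family $(j_\nu)$ has these properties.
\end{lemma}

\begin{proof}
Consider a nonzero term of the difference of two such families with $\bar d$ minimal. By \eqref{rec2}, it has poles only for roots in $\Phi_I$, and those divisors are stable under $s^{\xi_I}$. For generic $z$, it therefore gives a holomorphic function of $s\in\mathbb{C}P^1$ vanishing at $\infty$. This is a contradiction.

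For the last claim, take $r=0$. Both $\bJ^{\xi_I}$ and $\bJ_I$ are $0$-bounded $\Phi_I$-solutions with limit $1$ along $\rho$, by Lemmas \ref{geom} and \ref{limit} and (L1). By Lemma \ref{divide} and (L2), they are equal. So $\bJ\bJ_I^{-1}$ is $0$-bounded, with limit $1$ along $\xi_I$. Conjugation by $\Delta_I$ multiplies its coefficients by functions independent of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
An element $w\in W_I$ permutes $\Phi_X$ and fixes $\xi_I$ and $\bar\nu$. Hence $\nu\mapsto j_{w\nu}(wz)$ has the properties of Lemma \ref{unique}, and so it equals $j_\nu(z)$.

If $\nu$ is not a sum of coroots of roots in $\Phi_X$, then neither is $\nu-m\alpha^\vee$ for $\alpha\in\Phi_X$ and $m>0$. By induction on $|\nu|$, the function $j_\nu$ has no poles for roots in $\Phi_X$. It then vanishes by the argument in Lemma \ref{unique}.
\end{proof}

Taking $\N'=H_2(X)$ and using Lemma \ref{geom}, we also get $\sum_{\bar\nu=d}j_\nu=J^X_d$. Thus $\F_0=\J^X(0)$.

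\subsection{Condition (ii) of $\L^X$}\label{sii}

\begin{proposition}\label{cancel}
Let $\bF$ be of the form \eqref{general}. Suppose that $F_{w\nu}(wz)=F_\nu(z)$ for $w\in W_I$, and that for each $d$ only finitely many $F_\nu$ with $\bar\nu=d$ are nonzero. Then $\sum_\nu Q^{\bar\nu}F_\nu$ is integral and satisfies Condition (ii).
\end{proposition}

\begin{proof}
The sums $F_d=\sum_{\bar\nu=d}F_\nu$ are $W_I$-invariant and satisfy the $\Phi_X$-recursion. By Lemma \ref{translate}, it suffices to show that $F_d$ is regular along $H_{\alpha,n}$ for $\alpha\in\Phi_I$ and $n\in\Z$.

Fix a point $z_0\in H_{\alpha,n}$ lying on no other divisor $H_{\delta,m}$, and put $t=1-q^nz^\alpha$. For $\kappa\in\N$, let
\[
m(\kappa)=n-\pr\alpha\kappa,\qquad \sigma\kappa=\kappa+m(\kappa)\alpha^\vee .
\]
Then $\sigma$ is an involution which preserves $\bar\kappa$ and changes the sign of $m(\kappa)$. Moreover, $t=0$ exactly when $zq^\kappa\in H_{\alpha,m(\kappa)}$.

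Consider families $\phi=(\phi_\kappa)_{\kappa\in\N}$ of meromorphic germs at $z_0$, supported in some translate of $-\D$. Operators act on them by the finite sums
\[
(\bF\phi)_\kappa(z)=\sum_{\beta\in\D}F_\beta(zq^\kappa)\,\phi_{\kappa+\beta}(z).
\]
Let $\mathcal M$ be the space of holomorphic families. Let $\mathcal M^\sigma\subset\mathcal M$ be defined by $\phi_\kappa\equiv\phi_{\sigma\kappa}\pmod t$ for all $\kappa$.

We claim that each of $\bW=\bW_S$ and $\bW=\bW_I$ maps $\mathcal M$ onto $\mathcal M^\sigma$. The coefficients $W_\beta$ are holomorphic. For $m(\kappa)>0$, relation \eqref{rec} reads
\begin{equation}\label{cong}
W_\beta(zq^\kappa)\equiv W_{\beta-m(\kappa)\alpha^\vee}(zq^{\sigma\kappa})\pmod t,
\end{equation}
so $\bW\mathcal M\subset\mathcal M^\sigma$. Conversely, let $\psi\in\mathcal M^\sigma$ and $\phi=\bW^{-1}\psi$. We show by descending induction on $|\kappa|$ that $\phi_\kappa$ is holomorphic. We have
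\[
W_0(zq^\kappa)\,\phi_\kappa=\psi_\kappa-\sum_{\beta\ne0}W_\beta(zq^\kappa)\,\phi_{\kappa+\beta},
\]
where $W_0$ is $\Delta_S$ or $\Delta_I$, and the right side is holomorphic. If $m(\kappa)\le0$, then $W_0(zq^\kappa)$ is a unit. If $m(\kappa)>0$, it is $t$ times a unit, and by \eqref{cong} the right side is congruent to $\psi_\kappa-\psi_{\sigma\kappa}\equiv0$ modulo $t$. This proves the claim.

Both $\bD$ and $\Delta_X^{-1}$ preserve $\mathcal M$, so $\bF$ maps $\mathcal M^\sigma$ into $\mathcal M$. Choose a finite $\sigma$-stable subset of $\{\nu:\bar\nu=d\}$ that contains all such $\nu$ with $F_\nu\ne0$. Its indicator function $\phi$ lies in $\mathcal M^\sigma$. Hence $F_d=(\bF\phi)_0$ is holomorphic at $z_0$.
\end{proof}

Let $f\in R_I$. For $\alpha\in\Phi_I$ we have $f(zq^{m\alpha^\vee})=f(z)$ on $H_{\alpha,m}$, so $f\bJ_I$ is a $\Phi_I$-solution. By Lemma \ref{divide}, the operator
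\begin{equation}\label{toda}
\bW_I^{-1}f\,\bW_I=\bJ_I^{-1}f\,\bJ_I
\end{equation}
has no poles. Hence $\bA f=\sum_\nu j_\nu(z)f(zq^\nu)\tau^\nu$ has the form \eqref{general}, and Proposition \ref{cancel} applies to it by Theorem \ref{main}(a).

Each graded component of $\Exp(\varphi/(1-q))$ is a finite linear combination of such functions $f$. The coefficients do not depend on $z$, and their poles in $q$ lie at $0$, $\infty$ and roots of unity. Condition (ii) is linear over such coefficients. We conclude that $\F_\varphi$ is integral and satisfies Condition (ii).

\subsection{Condition (i) of $\L^X$}\label{si}

Here $q$ is again a variable. Let $\Lambda'=\Lambda[[y,u_i]]_{i\in S}$, where the new variables have degree one and $\Psi^k$ raises them to the $k$-th power. Let $R'$ be a Laurent polynomial ring with its usual Adams operations, for instance $R(T)$. Put
\[
\mathcal B=R'\otimes\Q(q)[[z_i]]_{i\in S}[z^\lambda].
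\]
Elements of $\mathcal C$ expand into $\mathcal B$, and operators act on $\mathcal B\hot\Lambda'$ by $\tau^\nu\cdot f=u^\nu f(zq^\nu)$. An element is regular at $q=\zeta$ if all its coefficients in $\Q(q)$ are.

We call $f$ \textbf{admissible} if $f=\Exp(g/(1-q))$ with $g\in\mathcal B\hot\Lambda'_+$ regular at all roots of unity. The term comes from Kontsevich and Soibelman \cite[Section 6]{KS}. The next lemma is a variant of their admissibility theorem and of the invariance theorem in \cite[Part IV]{G2}.

\begin{lemma}\label{adm}
The operators $E(x_{i,n})^{\pm1}$ preserve admissibility.
\end{lemma}

\begin{proof}
The logarithms of admissible elements form a $\Q$-vector space $\mathfrak a$. An element $h\in\mathcal B\hot\Lambda'_+$ lies in $\mathfrak a$ if and only if
\begin{itemize}
\item[$(*)$] $(1-q)h$ is regular at $q=1$, and for each $m\ge2$, $h-\Psi^m(h)/m$ is regular at the primitive $m$-th roots of unity.
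\end{itemize}
Indeed, any $h$ can be written uniquely as $\sum_k\Psi^k(g)/(k(1-q^k))$, and then $h-\Psi^m(h)/m$ is the sum of the terms with $m\nmid k$. This gives necessity. Sufficiency follows by induction on the degree, since $\Psi^k$ raises degrees for $k\ge2$.

Put $x=x_{i,n}$ and $Y=\log E(x)$. We claim that $v(h)=e^{-h}\,Y\cdot e^h$ lies in $\mathfrak a$ whenever $h$ does. With $g$ as above,
\[
v(h)=\sum_{k>0}\frac{c_k}{k(1-q^k)},\qquad c_k=u_i^kq^{nk^2}z_i^{nk}\Exp(b_k),\qquad b_k=\frac{g(zq^{k\alpha_i^\vee})-g(z)}{1-q}.
\]
The $b_k$, and hence the $c_k$, are regular at all roots of unity. Let $b$ and $c$ be the values of $b_1$ and $c_1$ at $q=1$. Then $b_k$ equals $kb$ at $q=1$, and it vanishes at the other $k$-th roots of unity.

Let $\zeta$ be a primitive $m$-th root of unity, $m\ge1$, and let $k=mk'$. At $q=\zeta$, the element $\Psi^l(b_k)$ equals $k\Psi^l(b)$ if $m\mid l$, and $0$ otherwise. Therefore $c_k|_{q=\zeta}=\Psi^m(c)^{k'}$, and
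\[
(1-q^m)\,v(h)\big|_{q=\zeta}=\frac1m\Psi^m\Big(\sum_{k'>0}\frac{c^{k'}}{k'^2}\Big).
\]
Comparing this with the case $m=1$ gives $(*)$ for $v(h)$, as claimed.

Finally, let $h\in\mathfrak a$ and $h_t=\log(e^{tY}\cdot e^h)$. In each degree $h_t$ is a polynomial in $t$, and $\partial_th_t=v(h_t)$. The terms of $v(h_t)$ of degree at most $p$ depend only on the terms of $h_t$ of degree less than $p$. So if $h_t$ agrees with an element of $\mathfrak a$ in degrees less than $p$ for all $t\in\Q$, then $\partial_th_t$ does so in degrees at most $p$. Integrating this polynomial, we get the same for $h_t$. By induction on $p$, we have $h_{\pm1}\in\mathfrak a$.
\end{proof}

By Proposition \ref{product}, $\bJ$ and $\bJ_I^{\pm1}$ are $(z_i)$-adic limits of finite products of the operators in Lemma \ref{adm}. Each coefficient of $g$ stabilizes in such a limit, so they also preserve admissibility. The same is true of multiplication by $(\Delta_I^y)^{\pm1}$, where $\Delta^y_I=\Exp\big(-\sum_{\alpha\in\Phi_I}qyz^\alpha/(1-q)\big)$. Hence
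\begin{equation}\label{withy}
\Delta_I^y\,\bJ\,\bJ_I^{-1}(\Delta_I^y)^{-1}\cdot\Exp\frac{\varphi}{1-q}=\Exp\frac g{1-q},
\end{equation}
with $g$ regular at all roots of unity.

The left side equals $\sum_\nu u^\nu j^y_\nu\Exp(\varphi(zq^\nu;q)/(1-q))$, where $j_\nu^y$ is obtained by replacing $qz^\alpha$ with $qyz^\alpha$ in the prefactor of \eqref{jnu}. Now assign degree zero to $y$ and to the $u_i$ with $i\in I$. By Theorem \ref{main}(a), the left side of \eqref{withy} is still $1$ plus terms of positive degree. In each degree, the coefficient of each $z^\lambda$ is a polynomial in $y$ and $u$, so the same holds for $g$. We may therefore substitute $y=1$ and $u^\nu=Q^{\bar\nu}$, and this substitution commutes with the Adams operations. We obtain
\[
\F_\varphi=(1-q)\Exp\frac g{1-q},
\]
where the expansion of $g$ in $z$ is regular at all roots of unity.

By this identity, each graded component of $g$ is a Laurent polynomial in $z$ divided by a product $D$ of factors $1-q^mz^{k\alpha}$, with $\alpha\in\Phi_S$ and $k>0$. Multiplying the expansion by $D$ shows that the numerator is regular at all roots of unity. After the substitution $z^\lambda=a^{w\lambda}$, the denominator $D$ vanishes at no root of unity. Thus $\F_\varphi$ satisfies Condition (i) at every fixed point. By Criterion \ref{crit}, this proves Theorem \ref{main}(b) in the equivariant theory.

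\section{Explicit reconstruction}\label{recon}

\subsection{Surjectivity}

Suppose that $\psi$ has only terms of degree at least $n\ge1$ in $\Lambda$. We have $j_0=1$, and every other nonzero $j_\nu$ has $\bar\nu\neq0$. Therefore
\[
\F_{\varphi+\psi}\equiv\F_\varphi+\psi\quad\text{modulo terms of degree greater than } n.
\]
Choose a $\Q$-linear right inverse $\iota$ of $R(T)\otimes R_I\to K_T(X)$. Given $\t$, define
\begin{equation}\label{iter}
\varphi_1=0,\qquad\varphi_{n+1}=\varphi_n+\iota\big(1-q+\t-[\F_{\varphi_n}]_+\big).
\end{equation}
This makes sense because $\F_{\varphi_n}$ is integral. By induction, the expression in parentheses has only terms of degree at least $n$. So the $\varphi_n$ converge to some $\varphi$ with $[\F_\varphi]_+=1-q+\t$. Part (b) gives $\F_\varphi=\J^X(\t)$, which proves part (c).

The expansions of both sides at $q=0$ have coefficients in $K_T(X)$. The identity therefore specializes along $K_T(X)\to K(X)$, and every non-equivariant input is reached because this map is surjective. The proof of Theorem \ref{main} is complete.

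\subsection{Chains of parabolic subgroups}

Let $I=I_1\subset\dots\subset I_n\subset I_{n+1}=S$. Write $\bV_k=\bW_{I_{k+1}}\bW_{I_k}^{-1}=\sum_\nu V_{k,\nu}\tau^\nu$, and put $\nu_{n+1}=0$.

\begin{theorem}\label{chain}
As $\varphi$ runs over $(R(T)\otimes R_{I_1}\otimes\dots\otimes R_{I_n})[q^{\pm1}]\hot\Lambda_+$, the series
\[
\frac{1-q}{\Delta_X(z)}\sum_{\nu_1,\dots,\nu_n}Q^{\bar\nu_1}\prod_{k=1}^nV_{k,\nu_k-\nu_{k+1}}(zq^{\nu_{k+1}})\cdot\Exp\frac{\varphi(zq^{\nu_1},\dots,zq^{\nu_n};q)}{1-q}
\]
lie on $\L^X$ and cover it.
\end{theorem}

\begin{proof}
The operator $\bV_k$ is $\Delta_{I_{k+1}}/\Delta_{I_k}$ times the operator \eqref{quot} for the Dynkin diagram $I_{k+1}$ and its subset $I_k$. By Theorem \ref{main}(a), it is $W_I$-invariant and supported on sums of coroots of roots in $\Phi_X$. For $f_k\in R_{I_k}$, we have
\[
\Delta_X^{-1}\bV_nf_n\cdots\bV_1f_1=\Delta_X^{-1}\bW_S\,\bD_n\cdots\bD_1\bW_I^{-1},\qquad\bD_k=\bW_{I_k}^{-1}f_k\bW_{I_k},
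\]
and the $\bD_k$ have no poles, as in \eqref{toda}. So Proposition \ref{cancel} gives integrality and Condition (ii).

For Condition (i), insert $y$ into every $\Delta$, and include the arguments $z^{(2)},\dots,z^{(n)}$ of $\varphi$ among the variables of $R'$. Start from $\Exp(\varphi/(1-q))$. Apply $\bV_1$, set $z^{(2)}=z$, apply $\bV_2$, and so on, and finally divide by $\Delta_X$. Each step preserves admissibility, and we specialize as in Section \ref{si}. The proof of surjectivity is unchanged.
\end{proof}

\subsection{Comparison with type $A$}

Let $G=SL_N$ and $X=\operatorname{Flag}(v_1,\dots,v_n;N)$, with $v_{n+1}=N$ and $z=\operatorname{diag}(x_1,\dots,x_N)$. Take $I_k=S\setminus\{v_k,\dots,v_n\}$. Let $\pi_k(\nu)$ consist of the first $v_k$ coordinates of $\nu\in\N\subset\Z^N$. We claim that
\begin{equation}\label{grass}
\sum_{\pi_k(\nu)=d}V_{k,\nu}(z)=\frac{\prod_{s\le v_k,\ r\le v_{k+1}}(q^{1+d_s}x_s/x_r;q)_\infty}{\prod_{s,r\le v_k}(q^{1+d_s-d_r}x_s/x_r;q)_\infty}.
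\end{equation}
The right side vanishes unless all $d_s\ge0$. After division by $\Delta_{I_{k+1}}/\Delta_{I_k}$, it is rational and has the limits required by Lemma \ref{unique} for $I_k\subset I_{k+1}$. For $\alpha\in\Phi_{I_{k+1}}\setminus\Phi_{I_k}$, the substitution in \eqref{rec} fixes all $q^{d_s}x_s$ and transposes two of $x_1,\dots,x_{v_{k+1}}$, so it leaves the right side unchanged. Lemma \ref{unique} now gives \eqref{grass}.

Let $\varphi$ depend on its $k$-th argument only through the first $v_k$ coordinates, which are the Chern roots of the $k$-th tautological bundle. Such $\varphi$ still surject onto $K_T(X)$. Write $\pi_k(\nu_k)=(d_{ks})_s$ and $d_{n+1,r}=0$. Summing over $\nu_1,\dots,\nu_n$ in turn by \eqref{grass}, we find that the coefficient of the exponential in Theorem \ref{chain} becomes
\[
(1-q)\prod_{k=1}^nQ_{v_k}^{\sum_sd_{ks}}\,\frac{\prod_{s,r\le v_k}(qx_s/x_r;q)_{d_{ks}-d_{kr}}}{\prod_{s\le v_k,\ r\le v_{k+1}}(qx_s/x_r;q)_{d_{ks}-d_{k+1,r}}}.
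\]
This is the general term of Yan's series $\widetilde J^{tw,Y}$, specialized as in \cite[Theorem 1]{Yan} and restricted to the standard flag. Thus Theorem \ref{chain} contains that parametrization, for the torus of $SL_N$, and proves it without the analysis of non-isolated orbits.

\section{Twisted theories}\label{twist}

In the $(\Eu,U)$-twisted theory, the virtual structure sheaves are multiplied by $\Eu(\operatorname{ft}_*\ev^*U)$ and the Poincar\'e pairing is twisted by $\Eu(U)$. Here $\operatorname{ft}$ is the projection from the universal curve. Givental's quantum Adams--Riemann--Roch theorem \cite[Corollary 3]{G11} states that the twisted cone is $\Box^{-1}\L^X$, where $\Box=\exp\sum_{k<0}\Psi^k(U)/(k(1-q^k))$.

For $U=\mu^{-1}V^\vee$, we have $\Box=\Exp(q\mu V/(1-q))$. By Theorem \ref{main}, the twisted cone consists of the series $\Box^{-1}\F_{\varphi+q\mu V}$. Corollary \ref{lef} now follows from the identity
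\[
\Exp\frac{q\mu z^\lambda(q^k-1)}{1-q}=(q\mu z^\lambda;q)_k\qquad(k\in\Z).
\]

\end{document}
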